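# How Many Degrees of Freedom Survive Heteroskedasticity? Subvector Anderson–Rubin Tests with Several Weak Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far the critical value of the subvector Anderson–Rubin test can be lowered when there are $k$ instruments, $m$ nuisance coefficients that may be weakly identified, and heteroskedasticity of unknown form. Under homoskedasticity, the $\chi^2(k)$ projection value may be replaced by a $\chi^2(k-m)$ value. We show that, for large $k$, at most about half of this correction survives heteroskedasticity: no valid constant saves $(m+1)/2$ degrees of freedom, and the size of the $\chi^2(k-m)$ test can tend to one. When the reduced-form estimates are independent across instruments, we give a closed-form critical value that is valid for all $k>m$ and saves about $2m/5$ degrees of freedom for large $k$. This determines the order of the attainable correction, and its constant up to a factor $5/4$. For arbitrary instruments and independent observations, the same formula gives a valid saving of order $\sqrt m$. The proofs rest on a waist inequality for odd maps.

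## 1 Introduction

Instrumental variable (IV) regressions often contain several endogenous regressors, of which only some are of interest. Consider
$$y_t=X_t'\beta+W_t'\gamma+u_t,\qquad E[V_tu_t]=0,$$
with $W_t\in\mathbf R^m$, instruments $V_t\in\mathbf R^k$ and $k>m\ge1$. We wish to test
$$\mathrm H_0:\beta=\beta_0\qquad\text{vs.}\qquad \mathrm H_1:\beta\ne\beta_0 \tag{1}$$
without assuming that $\gamma$ is identified. The subvector version of the Anderson and Rubin (1949) statistic minimizes the AR criterion over $\gamma$. When $\beta$ is absent, it is a test of overidentifying restrictions.

Comparing this statistic with a $\chi^2(k)$ quantile is always valid. This is the projection method (Dufour and Taamouti, 2005), and it gives no credit for the $m$ fitted parameters. Under homoskedasticity, Guggenberger, Kleibergen, Mavroeidis and Chen (2012) prove that the $\chi^2(k-m)$ quantile is valid whatever the strength of identification. Their argument needs a Kronecker product covariance matrix, and the bound can fail without one (Lee, 2015). Efficient subvector inference in the non-homoskedastic case is among the open problems surveyed by Andrews, Stock and Sun (2019). It has remained unclear how much of the correction, if any, can be kept under heteroskedasticity of unknown form.

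We give three results on this question.

1. **Independent instruments.** If the reduced-form estimates are independent across instruments, with arbitrary and unequal covariance matrices, an explicit valid critical value lies about $2m/5$ below the projection value.
2. **An upper limit.** In the same model, and hence under general heteroskedasticity, no valid constant lies $(m+1)/2$ below the projection value once $k$ is large. The $\chi^2(k-m)$ test can have size arbitrarily close to one.
3. **General instruments.** With independent observations and any form of heteroskedasticity, an explicit valid critical value lies below the projection value by an amount of order $\sqrt m$.

The first two results settle the order of the correction for independent instruments. We do not determine the exact constant between $2/5$ and $1/2$. For general instruments we do not close the gap between $\sqrt m$ and $m$.

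Our analysis starts from the fact that, with independent observations, the blocks of the covariance matrix are symmetric. The statistic is bounded by the squared distance from a Gaussian vector to a certain set. Symmetry forces opposite movements of $\gamma$ to give points of this set that are at least a right angle apart. A quantitative Borsuk–Ulam theorem then shows that the set is wide. The main difficulty is that these points can jump as the direction of movement varies, so the gaps must be filled at a controlled cost.

The closest earlier results lower the critical value under extra structure. Guggenberger, Kleibergen and Mavroeidis (2019, 2024) and Hoekstra and Windmeijer (2026) use conditional critical values under exact or approximate Kronecker structure. Chaudhuri and Zivot (2011) and Andrews (2017) allow general heteroskedasticity through two-step procedures with a first-step confidence set for $\gamma$. Andrews and Mikusheva (2016) bound minimum distance statistics through the curvature of the null set, whereas we place no bound on curvature. We know of no earlier constant critical value whose saving grows with $m$ and that is valid under unrestricted heteroskedasticity and weak identification. Inoue, Jordà and Kuersteiner (2025) argue that $\chi^2(k-m)$ remains valid under general heteroskedasticity. Section 3.4 exhibits i.i.d. designs in which it does not.

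Several of our tools are borrowed. The conditioning step is that of Kleibergen (2005). The topological input is the version for odd maps of Gromov's (2003) waist theorem, in the form proved by Akopyan and Karasev (2020). The jumps are the "hard case" of the trust region problem (Moré and Sorensen, 1983). Our bound on eigenvalue multiplicities is the dimension count familiar from Pataki (1998).

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\mathbb S^{p-1}$ for the unit sphere of $\mathbf R^p$, and $a^\pm=\max\{\pm a,0\}$, applied entrywise to vectors. The standard normal density and survival function are $\phi$ and $\bar\Phi$. The $\chi^2(k)$ density is $f_k$, and $q$ is its $1-\alpha$ quantile for a fixed $\alpha\in(0,1)$. The mean of the $\chi(m)$ distribution is
$$\mu_m=\sqrt2\,\Gamma\big(\tfrac{m+1}2\big)\big/\Gamma\big(\tfrac m2\big),$$
and it satisfies $m-\tfrac12\le\mu_m^2\le m$ (Watson, 1959).

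Section 2 describes the model, an example and the test. Section 3 states the theory, and Section 4 concludes. Proofs are in Appendices A and B.

## 2 Motivation, Overview and Implementation

We work first in the Gaussian reduced-form model. We observe a $k\times(m+1)$ matrix $Y$ with $\mathrm{vec}(Y)\sim N(\mathrm{vec}(\Pi),\Sigma)$, where $\Sigma$ is known and positive definite. In the IV model, $Y$ collects the scaled coefficients from regressing $(y_t-X_t'\beta_0,W_t')$ on $V_t$. Hypothesis (1) implies $\Pi(1,-\gamma')'=0$, so we take the null to be
$$\mathrm H_0:\ \mathrm{rank}(\Pi)\le m. \tag{2}$$
For $b,\tilde b\in\mathbf R^{m+1}$ let $\Sigma(b,\tilde b)=\mathrm{Cov}(Yb,Y\tilde b)$. The statistic is
$$S=\min_{b\neq0}\mathrm{AR}(b),\qquad \mathrm{AR}(b)=(Yb)'\Sigma(b,b)^{-1}Yb .$$
By continuity, $S$ is also the infimum over $b=(1,-\gamma')'$.

We consider two classes of covariance matrices:

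- $\mathcal S_{\rm het}$, in which every $\Sigma(b,\tilde b)$ is symmetric. It covers independent observations with any form of heteroskedasticity (Section 3.4).
- $\mathcal S_{\rm ind}\subset\mathcal S_{\rm het}$, in which every $\Sigma(b,\tilde b)$ is diagonal, that is, the rows of $Y$ are independent. It covers grouped data, multisite experiments with site-by-treatment instruments, and multivariable Mendelian randomization with independent variants (Sanderson, Spiller and Bowden, 2021).

An example suggests why half of the correction can be lost. Take $m+1$ instruments and linear forms $\tau_0,\dots,\tau_m$ of the nuisance parameter that sum to zero. With suitable nearly singular row covariances, the $j$th standardized residual is close to
$$Z_j-\frac{h\tau_j}{1-\tau_j},$$
where $Z_j$ is standard normal and $h>0$ is small. As long as every $\tau_j<1$, the fitted term can be any positive number but cannot fall much below zero. Minimization can then remove $Z_j^2$ when $Z_j>0$, and removes nothing when $Z_j<0$. This is only a heuristic, because the $\tau_j$ may exceed one. The proof of Theorem 3.2 adds instruments that make this too costly.

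In the other direction, we prove that a saving of $\delta$ degrees of freedom is always available, where
$$\delta_{\rm ind}=\frac25\mu_m^2,\qquad \delta_{\rm het}=\frac{\mu_m^2}{2\{1+(8m)^{1/4}\}^2}. \tag{3}$$
The test is carried out as follows.

> **Step 1.** Compute $S$, using a consistent estimator of $\Sigma$ if it is unknown.
>
> **Step 2.** Set $\delta=\delta_{\rm ind}$ if the rows of $Y$ are independent, and $\delta=\delta_{\rm het}$ otherwise.
>
> **Step 3.** Compute
> $$\Lambda=\frac{2kq f_k(q)}{\alpha(k-1)(k-\delta)},\qquad c_\alpha(\delta)=q\Big\{1-\frac{\delta}{k(1+\Lambda)}\Big\}. \tag{4}$$
>
> **Step 4.** Reject $\mathrm H_0$ if $S>c_\alpha(\delta)$.

The test has no tuning parameter, and it rejects whenever the projection test does. With independent rows and $\alpha=5\%$, the critical value falls from $31.4$ to $29.9$ at $(k,m)=(20,5)$, and from $67.5$ to $64.1$ at $(k,m)=(50,10)$. For general instruments the gain is small unless $m$ is large.

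## 3 The Inferential Framework

We first reduce the problem to a lower bound on the Gaussian width of a set. We then turn that bound into critical values, show how far any critical value can be lowered, and allow $\Sigma$ to be estimated.

### 3.1 Geometric Properties

Under (2), choose a basis $b_0,\dots,b_m$ of $\mathbf R^{m+1}$ with $\Pi b_0=0$. Put $\Sigma_0=\Sigma(b_0,b_0)$ and, for $j=1,\dots,m$,
$$Z=\Sigma_0^{-1/2}Yb_0,\qquad A_j=\Sigma_0^{-1/2}\Sigma(b_j,b_0)\Sigma_0^{-1/2},\qquad D_j=\Sigma_0^{-1/2}Yb_j-A_jZ .$$
Then $Z\sim N(0,I_k)$ is independent of $D=(D_1,\dots,D_m)$. Since $D$ has a density, it has rank $m$ almost surely. The $A_j$ are symmetric under $\mathcal S_{\rm het}$ and diagonal under $\mathcal S_{\rm ind}$.

For $\theta\in\mathbf R^m$ write $A(\theta)=\sum_j\theta_jA_j$, and define
$$C=\{x\in\mathbf R^k:\ \{\lambda I_k-A(\theta)\}x=D\theta\ \text{ for some }(\lambda,\theta)\ne0\}.$$
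This set is closed and contains the origin.

**Lemma 3.1.** *If $\Sigma\in\mathcal S_{\rm het}$ and (2) holds, then $S\le\|Z-x\|^2$ for every $x\in C$.*

For fixed $D$ and $\varepsilon>0$, let $C_\varepsilon=\{x\in C:\|x\|\le\varepsilon\}$ and
$$w(\varepsilon)=E\sup_{x\in C_\varepsilon}Z'x .$$
If $C$ were an $m$-dimensional subspace, $w(\varepsilon)$ would equal $\varepsilon\mu_m$. The next result, which is the core of the paper, bounds the loss relative to that case.

**Proposition 3.1.** *Let $D$ have rank $m$ and let $\varepsilon>0$.*

*(i) If the $A_j$ are diagonal, then $w(\varepsilon)\ge\varepsilon\sqrt{\delta_{\rm ind}}$.*

*(ii) If the $A_j$ are symmetric, then $w(\varepsilon)\ge\varepsilon\sqrt{\delta_{\rm het}}$.*

Neither bound involves $k$ or the magnitudes of $D$ and the $A_j$. This is what makes the test robust to weak identification.

### 3.2 The Critical Values

**Theorem 3.1.** *Let $(\mathcal S,\delta)$ be $(\mathcal S_{\rm ind},\delta_{\rm ind})$ or $(\mathcal S_{\rm het},\delta_{\rm het})$. For all $k>m\ge1$, all $\Sigma\in\mathcal S$ and all $\Pi$ satisfying (2),*
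$$P\big(S>c_\alpha(\delta)\big)\le\alpha .$$
*Moreover, $q-c_\alpha(\delta)=\delta\{1+O(k^{-1/2})\}$ uniformly in $m<k$.*

The size bound is exact in the sense that it involves no asymptotic approximation. As $m$ grows, $\delta_{\rm ind}\sim2m/5$ and $\delta_{\rm het}\sim\sqrt{m/32}$.

### 3.3 Limits to Improvement

Let $c^*(\mathcal S)$ be the smallest constant $c$ such that $P(S>c)\le\alpha$ for all $\Sigma\in\mathcal S$ and all $\Pi$ satisfying (2).

**Theorem 3.2.** *(i) For fixed $m$ and independent standard normal $\xi_0,\dots,\xi_m$,*
$$\limsup_{k\to\infty}\{q-c^*(\mathcal S_{\rm ind})\}\le\frac{m+1}2-E\min_{0\le j\le m}(\xi_j^+)^2 .$$

*(ii) For every $\eta>0$ there is $N_0$ with the following property. If $m\to\infty$ with $k\ge N_0m$ and $k=o(m^2)$, then the size over $\mathcal S_{\rm ind}$ of the test with critical value $q-(\tfrac12+\eta)m$ tends to one.*

In the regime of part (ii), the $\chi^2(k-m)$ quantile is $q-m+o(m)$. The size of the $\chi^2(k-m)$ test therefore tends to one as well.

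For fixed $d$, the $\chi^2(k-d)$ quantile is $q-d+o(1)$ as $k\to\infty$. Since $\mathcal S_{\rm ind}\subset\mathcal S_{\rm het}$, the two theorems combine as follows.

**Corollary 3.1.** *Fix $m$, and let $(\mathcal S,\delta)$ be as in Theorem 3.1. For all sufficiently large $k$, the $\chi^2(k-d)$ critical value is valid over $\mathcal S$ if $d<\delta$, and is invalid if $d\ge(m+1)/2$.*

For example, with independent rows and $m=3$ we have $\delta_{\rm ind}=16/(5\pi)>1$. For large $k$, one degree of freedom can be subtracted and two cannot.

### 3.4 Illustration: IV Models with Estimated Covariance

For sample size $n$, let $S_n$ be the statistic computed from estimators $Y_n$ and $\hat\Sigma_n$.

**Assumption 3.1.** *(i) $\Pi_n$ is nonrandom with rank at most $m$; (ii) $\mathrm{vec}(Y_n-\Pi_n)\to N(0,\Sigma)$ in law; (iii) $\hat\Sigma_n\to\Sigma$ in probability.*

The sequence $\Pi_n$ is otherwise arbitrary, so every strength of identification is allowed.

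**Theorem 3.3.** *Let $(\mathcal S,\delta)$ be as in Theorem 3.1, and let Assumption 3.1 hold with $\Sigma\in\mathcal S$. Then $\limsup_nP(S_n>c_\alpha(\delta))\le\alpha$.*

Size control is thus uniform over any family of data generating processes in which every sequence has a subsequence satisfying these conditions.

For i.i.d. data, write the reduced form as $(y_t-X_t'\beta_0,W_t')'=\Gamma'V_t+U_t$ with $E[V_tU_t']=0$. Let $Y_n=\sqrt n\,\hat\Gamma$, where $\hat\Gamma$ is the least squares estimator, and let $\hat\Sigma_n$ be its heteroskedasticity-robust covariance estimator. Under the usual moment conditions, Assumption 3.1 holds with $\Pi_n=\sqrt n\,\Gamma$ and
$$\Sigma(b,\tilde b)=Q^{-1}E[V_tV_t'(U_t'b)(U_t'\tilde b)]Q^{-1},\qquad Q=E[V_tV_t'].$$
This matrix is symmetric. It is diagonal if $V_t$ is a vector of group indicators. Partialling out controls common to several groups preserves symmetry, but in general not diagonality.

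Conversely, every null pair $(\Pi,\Sigma)$ used in the proof of Theorem 3.2 arises from i.i.d. data. Take $k$ equally likely groups, $\Gamma=\Pi/\sqrt n$, and Gaussian errors whose covariance in group $i$ is $1/k$ times that of row $i$ of $Y$. Then $S_n\to S$ in law. The continuously updated GMM statistic has the same limit along this sequence, so it over-rejects too.

## 4 Conclusion

Heteroskedasticity removes a fixed share of the degrees-of-freedom correction available under homoskedasticity. With independent instruments and large $k$ and $m$, the share that survives lies between $2/5$ and $1/2$, and a closed-form test attains the lower figure. With general instruments, a correction that grows with $m$ is still valid.

The factor $5/4$ between our two constants enters only through Lemma B.2, and we expect $1/2$ to be the true value. Proving this, and deciding whether a correction linear in $m$ is valid over all of $\mathcal S_{\rm het}$, remain open.

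## Appendix A: Proofs of Main Results

**Proof of Lemma 3.1.** Let $P=\lambda I_k-A(\theta)$ satisfy $Px=D\theta$, and put $b=\lambda b_0-\sum_j\theta_jb_j\ne0$. Then
$$\Sigma_0^{-1/2}Yb=PZ-D\theta=P(Z-x).$$
For fixed $b$, the covariance of the left side is $V=P^2+\mathrm{Var}(D\theta)\succeq P^2$. Hence $\mathrm{AR}(b)=\|V^{-1/2}P(Z-x)\|^2\le\|Z-x\|^2$. ∎

**Proof of Proposition 3.1.** Adding a multiple of $I_k$ to any $A_j$ changes neither $C$ nor the eigenvalue multiplicities of $A(\theta)$. We may therefore take $\mathrm{tr}\,A_j=0$. The largest eigenvalue $\bar a(\theta)$ of $A(\theta)$ is then nonnegative, and is zero only if $A(\theta)=0$.

*Part (i).* For $\theta\in\mathbb S^{m-1}$, let $a_i(\theta)$ be the $i$th diagonal entry of $A(\theta)$ and let $y_i(\theta)=(D\theta)_i$. For $\eta\in(0,1)$ define vectors in $\mathbf R_+^2$ by
$$p_i(\theta)=\big(y_i^++\eta a_i^+,\ y_i^-+\eta a_i^+\big),\qquad u_i^\eta(\theta)=\frac{p_i(\theta)}{\lambda(\theta)-a_i(\theta)},$$
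where $\lambda(\theta)>\bar a(\theta)$ is chosen so that $\sum_i\|u_i^\eta(\theta)\|^2=\varepsilon^2$.

Such a $\lambda(\theta)$ exists and is unique. The sum is strictly decreasing in $\lambda$ and vanishes at infinity. It also diverges as $\lambda\downarrow\bar a(\theta)$. Indeed, if $\bar a(\theta)>0$, then $p_i\neq0$ for an index attaining the maximum. If $\bar a(\theta)=0$, then all $a_i$ vanish and $D\theta\ne0$. By strict monotonicity $\lambda(\theta)$ is continuous in $\theta$, and it is bounded uniformly in $\theta$ and $\eta$.

Next we compare $\theta$ with $-\theta$. If $a_i(\theta)\ge0$, then $p_i(-\theta)=(y_i^-(\theta),y_i^+(\theta))$, so that
$$u_i^\eta(\theta)'u_i^\eta(-\theta)=\eta\cdot\frac{|y_i(\theta)|}{\lambda(\theta)-a_i(\theta)}\cdot\frac{a_i(\theta)}{\lambda(-\theta)+a_i(\theta)}\le\eta\varepsilon .$$
The case $a_i(\theta)\le0$ is symmetric. Thus $u^\eta=(u_1^\eta,\dots,u_k^\eta)$ satisfies $u^\eta(\theta)'u^\eta(-\theta)\le k\eta\varepsilon$. For small $\eta$ and $g\sim N(0,I_{2k})$, Lemma B.1 gives
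$$E\sup_\theta g'u^\eta(\theta)\ge\mu_m\sqrt{(\varepsilon^2-k\eta\varepsilon)/2}.$$

Let $\mathcal U$ be the compact set of all limits of $u^{\eta_n}(\theta_n)$ with $\eta_n\to0$. Since $|g'u^\eta|\le\varepsilon\|g\|$, the reverse Fatou lemma yields
$$E\sup_{u\in\mathcal U}g'u\ge\varepsilon\mu_m/\sqrt2 . \tag{A.1}$$
Each $u\in\mathcal U$ has norm $\varepsilon$ and, for some $\lambda$ and some unit vector $\theta$, satisfies
$$\{\lambda-a_i(\theta)\}u_i=\big(y_i^+(\theta),y_i^-(\theta)\big),\qquad i=1,\dots,k .$$

Given such a $u$, take any $x\in\mathbf R^k$ with $|x_i|=\|u_i\|$, where $x_i>0$ is allowed only if $u_{i1}>0$, and $x_i<0$ only if $u_{i2}>0$. We claim that $\{\lambda-a_i(\theta)\}x_i=y_i(\theta)$. If $\lambda=a_i(\theta)$, both sides vanish. Otherwise $u_i$ has at most one nonzero entry, so $x_i=u_{i1}-u_{i2}$ and the claim follows. Hence $x\in C_\varepsilon$.

In the notation of Lemma B.2, this shows that
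$$\sum_i\ell(Z_i,u_i)\le\sup_{x\in C_\varepsilon}Z'x\qquad\text{for all }u\in\mathcal U.$$
For a finite $F\subset\mathcal U$, apply Lemma B.2 to the $k$ coordinates in turn, each time conditioning on the variables attached to the other coordinates. We obtain
$$E\max_{u\in F}g'u\le\frac{\sqrt5}2E\max_{u\in F}\sum_i\ell(Z_i,u_i)\le\frac{\sqrt5}2\,w(\varepsilon).$$
Let $F$ increase to a dense subset of $\mathcal U$. By (A.1), $w(\varepsilon)\ge\varepsilon\mu_m\sqrt{2/5}$.

*Part (ii).* If $A_j^{(n)}\to A_j$, then any limit of points of the corresponding sets $C_\varepsilon^{(n)}$ lies in $C_\varepsilon$, as one sees by normalizing $(\lambda,\theta)$ to unit length. Hence $w(\varepsilon)$ is upper semicontinuous in $(A_1,\dots,A_m)$, and it suffices to treat a dense set of tuples.

Symmetric matrices of corank $d$ form a submanifold of codimension $d(d+1)/2$. The pairs $(\lambda,\theta)\in\mathbf R\times\mathbb S^{m-1}$ form a manifold of dimension $m$. By the parametric transversality theorem, for almost every tuple the corank $d$ of $\lambda I_k-A(\theta)$ always satisfies $d(d+1)/2\le m$. We may thus assume that $d\le\sqrt{2m}$. As $\sqrt{2m}<k$, it follows that $A(\theta)\neq0$ and $\bar a(\theta)>0$ on $\mathbb S^{m-1}$.

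For $\eta\in(0,1)$ let $B(\theta)$ be the $k\times(k+1)$ matrix $(D\theta,\ \eta A(\theta))$, and define
$$u^\eta(\theta)=\{\lambda(\theta)I_k-A(\theta)\}^{-1}B(\theta),$$
where $\lambda(\theta)>\bar a(\theta)$ is chosen so that $\|u^\eta(\theta)\|=\varepsilon$. As in part (i), $\lambda(\theta)$ is well defined, continuous and uniformly bounded. The matrices $\lambda(\theta)I_k-A(\theta)$ and $\lambda(-\theta)I_k+A(\theta)$ are positive definite and commute, and $B(-\theta)=-B(\theta)$. Therefore
$$\langle u^\eta(\theta),u^\eta(-\theta)\rangle=-\mathrm{tr}\Big[B(\theta)'\{\lambda(\theta)I_k-A(\theta)\}^{-1}\{\lambda(-\theta)I_k+A(\theta)\}^{-1}B(\theta)\Big]\le0 .$$

Let $\mathcal U$ again be the set of limits as $\eta\to0$, and write its elements as $(x,H)$ with $H$ of size $k\times k$. Let $G$ be a $k\times k$ matrix of independent standard normals, independent of $Z$. Lemma B.1 and the reverse Fatou lemma give
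$$E\sup_{(x,H)\in\mathcal U}\{Z'x+\langle G,H\rangle\}\ge\varepsilon\mu_m/\sqrt2 . \tag{A.2}$$

For each $(x,H)\in\mathcal U$ there is $P=\lambda I_k-A(\theta)$ with $\|\theta\|=1$ such that $Px=D\theta$ and $PH=0$. In particular $x\in C_\varepsilon$. Before the limit, the matrix component is symmetric with eigenvalues $\eta a/(\lambda-a)\ge-\eta$, where $a$ runs over the eigenvalues of $A(\theta)$. Hence $H\succeq0$, and we can write
$$H=\sum_{l\le d}\sigma_ln_ln_l',\qquad \sigma_l\ge0,\qquad \sum_l\sigma_l\le\sqrt d\,\|H\|,$$
with orthonormal $n_l\in\ker P$ and $d\le\sqrt{2m}$.

Let $x_0$ be the component of $x$ orthogonal to $\ker P$. Then $x_0\pm\|H\|n_l\in C_\varepsilon$, so $\|H\|n_l$ belongs to $\mathcal Y=\frac12(C_\varepsilon-C_\varepsilon)$. Put $\pi(y)=yy'/\|y\|$ and $\pi(0)=0$. Since $0\in\mathcal Y$,
$$\langle G,H\rangle\le(2m)^{1/4}\sup_{y\in\mathcal Y}\langle G,\pi(y)\rangle .$$

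If $\varrho$ is the cosine of the angle between $y$ and $v$, then
$$2\|y-v\|^2-\|\pi(y)-\pi(v)\|^2=(\|y\|-\|v\|)^2+2\|y\|\|v\|(1-\varrho)^2\ge0 .$$
The Sudakov–Fernique inequality says that the centered Gaussian process with the smaller increment variances has the smaller expected supremum (Adler and Taylor, 2007, Theorem 2.2.3). It gives
$$E\sup_{\mathcal Y}\langle G,\pi(y)\rangle\le\sqrt2\,E\sup_{\mathcal Y}Z'y\le\sqrt2\,w(\varepsilon).$$
The left side of (A.2) is therefore at most $\{1+(8m)^{1/4}\}w(\varepsilon)$, which proves the claim. ∎

**Proof of Theorem 3.1.** We condition on $D$ throughout. Write $c=c_\alpha(\delta)$, $r=\sqrt q$, $\bar h=\sqrt{\delta/k}$ and $\varepsilon=r\bar h/(1+\Lambda)$. Then
$$\Delta:=q-c=\varepsilon r\bar h=(1+\Lambda)\varepsilon^2 .$$
Since $\delta\le k/2$, we have $\varepsilon^2\le\Delta\le q/2\le c$.

Write $Z=R\omega$, where $R\sim\chi(k)$ is independent of the uniform vector $\omega\in\mathbb S^{k-1}$. The function $h(\omega)=\sup_{x\in C_\varepsilon}\omega'x$ is $\varepsilon$-Lipschitz. By Proposition 3.1, $Eh(\omega)=w(\varepsilon)/\mu_k\ge\varepsilon\bar h$.

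Lemma 3.1 gives $S\le R^2-2Rh(\omega)+\varepsilon^2$. Hence $S>c$ implies $R>\rho(h(\omega))$, where
$$\rho(y)=y+\sqrt{y^2+c-\varepsilon^2}$$
is convex. At $y_0=(\Delta+\varepsilon^2)/(2r)$ we have $\rho(y_0)=r$. Moreover $y_0\le\Delta/r\le r\delta/k$, so
$$\rho'(y_0)=\frac r{r-y_0}\le\frac k{k-\delta}.$$

The $\chi(k)$ density is log-concave, and so is its survival function. Taking the tangent at $r$ gives, for all real $s$,
$$P(R>s)\le\alpha\exp\{-2rf_k(q)(s-r)/\alpha\}.$$
Put $t=2rf_k(q)\rho'(y_0)/\alpha$. By the definition of $\Lambda$, $t\le(k-1)\Lambda/r$. By convexity of $\rho$,
$$P(S>c\mid D)\le\alpha\,E\exp\{-t(h(\omega)-y_0)\}.$$

An $\varepsilon$-Lipschitz function on $\mathbb S^{k-1}$ satisfies $Ee^{-t(h-Eh)}\le\exp\{t^2\varepsilon^2/(2(k-1))\}$. This follows from the logarithmic Sobolev inequality on the sphere (Mueller and Weissler, 1982) by Herbst's argument (Ledoux, 2001, Section 5.1). Since $\varepsilon\bar h-y_0=\Lambda\varepsilon^2/(2r)$, we conclude that
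$$P(S>c\mid D)\le\alpha\exp\Big\{\frac{t\varepsilon^2}2\Big(\frac t{k-1}-\frac\Lambda r\Big)\Big\}\le\alpha .$$

Finally, $q/k=1+O(k^{-1/2})$ and $\sup f_k=O(k^{-1/2})$. Thus $\Lambda=O(k^{-1/2})$ uniformly in $m<k$, which gives the last claim. ∎

**Proof of Theorem 3.2.** Fix a large integer $N$ and suppose that $k\ge k_0:=(m+1)(N+1)$. Index the first $k_0$ rows by $(j,l)$, with $0\le j\le m$ and $0\le l\le N$. Set
$$s_l=l/N,\qquad h_0=h_N=N^{-1/8},\qquad h_l=N^{-3/4}\quad(0<l<N).$$
For $b=(\lambda,\theta')'$ let $\tau_j=\theta_j$ for $j\ge1$, and $\tau_0=-\sum_j\theta_j$. For $\nu>0$ define the rows $Y_i'$ of $Y$ by
$$Y_i'b=\begin{cases}Z_i(\lambda-s_l\tau_j)-h_l\tau_j+\nu U_i'b,& i=(j,l),\\ Z_i\lambda+\nu U_i'b,& i>k_0,\end{cases}$$
where the $Z_i$ and the entries of the $U_i\in\mathbf R^{m+1}$ are independent standard normals. Then $\Sigma\in\mathcal S_{\rm ind}$, and (2) holds with $b_0=(1,0,\dots,0)'$. Denote the resulting statistic by $S_\nu$.

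For $\tau\notin\{1/s_1,\dots,1/s_N\}$ put
$$x_l(\tau)=\frac{h_l\tau}{1-s_l\tau},\qquad g_j(\tau)=\sum_{l=0}^N\{2Z_{jl}x_l(\tau)-x_l(\tau)^2\}. \tag{A.3}$$
Let $L$ be the supremum of $\sum_jg_j(\tau_j)$ subject to $\sum_j\tau_j=0$. We claim that
$$\liminf_{\nu\to0}S_\nu\ge\|Z\|^2-L. \tag{A.4}$$
Take a sequence $\nu\to0$ attaining the limit inferior, along which unit minimizers converge to some $b=(\lambda,\theta')'$. The criterion is a sum of nonnegative ratios, one for each row. There are three cases.

- If $\lambda=0$, then some $\tau_j\ne0$. The ratio for row $(j,0)$ has a vanishing denominator and a numerator with a positive limit, so $S_\nu\to\infty$.
- If $\lambda\ne0$ and $\lambda=s_l\tau_j$ for some $(j,l)$, then $\tau_j\ne0$, and $S_\nu\to\infty$ for the same reason.
- Otherwise, rescaling $b$ so that $\lambda=1$, we get $S_\nu\to\|Z\|^2-\sum_jg_j(\tau_j)$.

This proves (A.4).

When the $\tau_j$ sum to zero, the terms $\kappa\tau_j$ in Lemma B.3 cancel, and at least one $\tau_j$ is nonpositive. That lemma therefore gives
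$$L\le\bar L:=\sum_{j=0}^m(Z_{jN}^+)^2-\min_j(Z_{jN}^+)^2+\sum_{j=0}^me_j,$$
where the $e_j$ are i.i.d. and $Ee_j\to0$ as $N\to\infty$. By (A.4) and Fatou's lemma, for every $c$,
$$\sup_{\nu>0}P(S_\nu>c)\ge P(\|Z\|^2-\bar L>c). \tag{A.5}$$

For part (i), let $\Delta$ exceed the stated bound and choose $N$ so that $E\bar L<\Delta$. Let $T$ be the sum of $Z_i^2$ over the first $k_0$ rows. Then $\|Z\|^2-T\sim\chi^2(k-k_0)$ is independent of $(T,\bar L)$, so
$$P(\|Z\|^2-\bar L>q-\Delta)-\alpha=E\int_{\bar L-\Delta}^0f_{k-k_0}(q-T+y)\,dy .$$
As $k\to\infty$, the function $y\mapsto\sqrt{2k}f_{k-k_0}(q+y)$ is uniformly bounded. It converges to $\phi(\bar\Phi^{-1}(\alpha))$, uniformly on bounded sets. By dominated convergence, $\sqrt{2k}$ times the last display tends to
$$\phi(\bar\Phi^{-1}(\alpha))(\Delta-E\bar L)>0 .$$
By (A.5), the critical value $q-\Delta$ is invalid for all large $k$.

For part (ii), choose $N$ with $Ee_j<\eta/2$ and put $N_0=2(N+1)$. By the law of large numbers, $\bar L\le(\frac12+\frac\eta2)m$ with probability tending to one. Also $\|Z\|^2-q=O_p(\sqrt k)=o_p(m)$. The claim follows from (A.5). ∎

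**Proof of Theorem 3.3.** Minimizing $\mathrm{vec}(Y-M)'\Sigma^{-1}\mathrm{vec}(Y-M)$ subject to $Mb=0$ gives $\mathrm{AR}(b)$. Hence $\sqrt S$ is the distance from $Y$ to the matrices of rank at most $m$, in the norm defined by $\Sigma^{-1}$, as in Cragg and Donald (1997).

By Skorokhod's representation, we may assume that $Y_n-\Pi_n\to\mathcal E$ and $\hat\Sigma_n\to\Sigma$ almost surely, where $\mathrm{vec}(\mathcal E)\sim N(0,\Sigma)$. Let $\tilde S_n$ be the statistic computed from $\Pi_n+\mathcal E$ and $\Sigma$. A distance function is 1-Lipschitz, and the ratio of the two norms tends to one. Both distances stay bounded, because $\Pi_n$ has rank at most $m$. Thus $S_n-\tilde S_n\to0$ almost surely.

For $s>1$, the variable $s^2\tilde S_n$ is the statistic computed from $s\Pi_n+s\mathcal E$ and $\Sigma$, and $s\Pi_n$ satisfies (2). By Theorem 3.1,
$$P\big(\tilde S_n>c_\alpha(\delta)/s^2\big)\le\alpha+d_{\rm TV}\big(N(0,s^2\Sigma),N(0,\Sigma)\big).$$
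Let $n\to\infty$ and then $s\downarrow1$. ∎

## Appendix B: Auxiliary Lemmas

We use the following result.

**Waist theorem** (Akopyan and Karasev, 2020, Theorem 4.1). *Let $F:\mathbb S^a\to\mathbf R^p$ be odd and continuous, with $p\le a$. For every $t>0$, the $t$-neighborhood of $F^{-1}(0)$ has at least the volume of the $t$-neighborhood of an equatorial $\mathbb S^{a-p}$.*

**Lemma B.1.** *Let $u:\mathbb S^{m-1}\to\mathbf R^p$ be continuous, with $\|u(\theta)\|=\varepsilon$ and $u(\theta)'u(-\theta)\le\zeta<\varepsilon^2$ for all $\theta$. If $g\sim N(0,I_p)$, then*
$$E\sup_\theta g'u(\theta)\ge\mu_m\sqrt{(\varepsilon^2-\zeta)/2}.$$

*Proof.* The difference $u(\theta)-u(-\theta)$ is odd in $\theta$, and its norm is at least $\sqrt{2(\varepsilon^2-\zeta)}$. Let $v(\theta)$ be this difference divided by its norm. Since $\sup_\theta g'v(\theta)\ge0$,
$$\sqrt{2(\varepsilon^2-\zeta)}\,\sup_\theta g'v(\theta)\le\sup_\theta g'u(\theta)+\sup_\theta(-g)'u(\theta).$$
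It therefore suffices to show that $E\sup_\theta g'v(\theta)\ge\mu_m$.

For $\eta>0$ define, on the unit sphere of $\mathbf R^m\times\mathbf R^p$,
$$F(y,x)=x-\eta^{-1}\|y\|\,v(y/\|y\|),\qquad F(0,x)=x .$$
This map is odd and continuous, and its zeros are the points $(\eta\theta,v(\theta))/\sqrt{1+\eta^2}$. Let $\omega$ be uniform on the sphere. By the waist theorem, the maximal inner product of $\omega$ with a zero of $F$ stochastically dominates its maximal inner product with a point of an equatorial $\mathbb S^{m-1}$. Multiply by an independent $\chi(m+p)$ variable and take expectations. This gives
$$\eta\mu_m+E\sup_\theta g'v(\theta)\ge\mu_m\sqrt{1+\eta^2}.$$
Let $\eta\to0$. ∎

The next lemma is a comparison principle in the spirit of the contraction inequalities in Ledoux and Talagrand (1991, Chapter 4). For $z\in\mathbf R$ and $u\in\mathbf R_+^2$, let
$$\ell(z,u)=\begin{cases}\|u\|\,z,&u_2=0,\\-\|u\|\,z,&u_1=0,\\\|u\|\,|z|,&u_1u_2>0.\end{cases}$$

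**Lemma B.2.** *Let $(t_j,u_j)$ be finitely many points of $\mathbf R\times\mathbf R_+^2$. Let $g\sim N(0,I_2)$, $z\sim N(0,1)$ and $K=\sqrt5/2$. Then*
$$E\max_j\{t_j+g'u_j\}\le E\max_j\{t_j+K\ell(z,u_j)\}.$$

*Proof.* We may add a point $(-M,0)$ and let $M\to\infty$ at the end. For $i=1,2$ put
$$\varphi_i(y)=\max\{t_j+\|u_j\|y:\ u_{ji}>0\ \text{ or }\ u_j=0\}.$$
These functions are finite, convex and nondecreasing. The right side of the lemma is $E\Psi(Kz)$, where $\Psi(y)=\max\{\varphi_1(y),\varphi_2(-y)\}$. Let $v_0=\min\Psi$, which is finite.

For $v>v_0$ let $y_i(v)=\sup\{y:\varphi_i(y)\le v\}\in(-\infty,\infty]$. Write $a_v$ and $b_v$ for the smaller and the larger of $y_1(v)$ and $y_2(v)$. The set $\{\Psi\le v\}$ is the nonempty interval from $-y_2(v)$ to $y_1(v)$. Hence $b_v\ge0$, and
$$P(\Psi(Kz)>v)=\bar\Phi(a_v/K)+\bar\Phi(b_v/K). \tag{B.1}$$

Let $X=\max_j\{t_j+g'u_j\}$, and suppose that $X>v$. The maximizing $u_j$ is nonzero, since $t_j\le v_0$ whenever $u_j=0$. If only its $i$th entry is positive, then $g_i>y_i(v)$. If both entries are positive, then $g'u_j\le\|u_j\|\|g^+\|$ implies $\|g^+\|>b_v$.

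By symmetry, suppose that $a_v=y_1(v)$. Then
$$\{X>v\}\subset\{g_1>a_v\}\cup\{\|g^+\|>b_v\},$$
and both events on the right contain $\{g_1>b_v\}$. For $b\ge0$, splitting the plane into quadrants gives $P(\|g^+\|>b)=\bar\Phi(b)+\frac14e^{-b^2/2}$. Therefore
$$P(X>v)\le\bar\Phi(a_v)+\tfrac14e^{-b_v^2/2}. \tag{B.2}$$

We compare the two terms in (B.2) with those in (B.1). For the second term, consider $J(s)=\bar\Phi(s)e^{5s^2/8}$ on $[0,\infty)$. It equals $1/2$ at zero and diverges at infinity. At a stationary point $\bar\Phi(s)=4\phi(s)/(5s)$, so
$$J(s)=\frac{4e^{s^2/8}}{5s\sqrt{2\pi}}\ge\frac{2\sqrt e}{5\sqrt{2\pi}}>\frac14 .$$
Thus $J>1/4$ everywhere, and taking $s=b_v/K$ gives $\frac14e^{-b_v^2/2}\le\bar\Phi(b_v/K)$.

For the first term, the function $\psi=\max\{\varphi_1,\varphi_2,v_0\}$ is convex, and $\psi(y)>v$ if and only if $y>a_v$. The map $s\mapsto E\psi(sz)$ is convex and even, hence nondecreasing on $[0,\infty)$. It follows that
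$$\int_{v_0}^\infty\bar\Phi(a_v)\,dv=E\psi(z)-v_0\le E\psi(Kz)-v_0=\int_{v_0}^\infty\bar\Phi(a_v/K)\,dv .$$
Combining these bounds with (B.1) and (B.2), we obtain $EX\le v_0+\int_{v_0}^\infty P(X>v)\,dv\le E\Psi(Kz)$. ∎

**Lemma B.3.** *Let $g_j$ be as in (A.3), and let $\kappa=N^{-1/16}$. There is an integrable $e_j\ge0$, given by the same function of $(Z_{j0},\dots,Z_{jN})$ for each $j$, such that $Ee_j\to0$ as $N\to\infty$ and*
$$g_j(\tau)+\kappa\tau\le(Z_{jN}^+)^2\,1\{\tau>0\}+e_j\qquad\text{for all }\tau\text{ in the domain of }g_j.$$

*Proof.* We drop the index $j$ and write $x_l$ for $x_l(\tau)$. Let $M=N^{1/20}$. Let $\mathcal G$ be the event that $|Z_l|\le M$ for all $l$ and $|\sum_{l=1}^pZ_l|\le M\sqrt N$ for all $p<N$. By a union bound, $P(\mathcal G^c)\le4Ne^{-M^2/2}$.

Since $x_0=h_0\tau$, completing squares gives, for all $\tau$,
$$g(\tau)+\kappa\tau\le\Big(Z_0+\frac\kappa{2h_0}\Big)^2+\sum_{l\ge1}Z_l^2 .$$
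On $\mathcal G^c$ take $e$ to be this bound. Its second moment is $O(N^2)$, so $E[e1_{\mathcal G^c}]\to0$ by the Cauchy–Schwarz inequality.

Now work on $\mathcal G$, with $N$ large. The case $\tau=0$ is trivial. Otherwise put $t=1/\tau$, so that $x_l=h_l/(t-s_l)$. If $t\notin[0,1]$, then $x_1,\dots,x_{N-1}$ are monotone and of one sign. Summation by parts gives
$$\Big|\sum_{l=1}^{N-1}Z_lx_l\Big|\le2M\sqrt N\max_{0<l<N}|x_l|\le\frac{2MN^{-1/4}}{\mathrm{dist}(t,[0,1])}. \tag{B.3}$$

*Case $t<0$.* Here $|x_0|$ and $|x_N|$ are at most $N^{-1/8}|\tau|$. By (B.3),
$$g(\tau)+\kappa\tau\le|\tau|\big(4MN^{-1/8}+4MN^{-1/4}-\kappa\big)\le0 .$$

*Case $t>1$.* Here $0<x_0\le N^{-1/8}$ and $x_N>0$. The right side of (B.3) equals $2MN^{-1/8}x_N$. Hence
$$g(\tau)+\kappa\tau\le2(Z_N+2MN^{-1/8})x_N-x_N^2+2MN^{-1/8}+\kappa\le(Z_N^+)^2+O(N^{-1/40}).$$

*Case $0<t\le1$.* The terms $l=0$ and $l=N$, together with $\kappa\tau$, contribute at most $(M+\kappa/(2h_0))^2+M^2=O(N^{1/8})$. Let $l^*\in\{1,\dots,N-1\}$ be nearest to $Nt$. Then $|x_{l^*}|\ge N^{1/4}$, so its term is at most
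$$2M^2-\tfrac12x_{l^*}^2\le2M^2-\tfrac12N^{1/2}.$$
Each remaining index satisfies $|x_l|\le2N^{1/4}/|l-l^*|$. Together these terms contribute at most $8MN^{1/4}(1+\log N)=o(N^{1/2})$. Thus $g(\tau)+\kappa\tau<0$.

On $\mathcal G$ we may therefore take $e$ to be a constant of order $N^{-1/40}$. ∎
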